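# Next-to-leading-order quark-mass corrections to all moments of vector-meson leading-twist longitudinal distribution amplitudes in QCD sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $O(\alpha_s)$ coefficients of $m_im_j$ and $m_i\langle\bar q_jq_j\rangle$ in the QCD sum rule for the leading-twist longitudinal distribution amplitudes (DAs) of light vector mesons. The results hold for two different quark masses and for every moment. They are explicit functions of the momentum fraction, and their Gegenbauer moments reduce to two harmonic sums. To our knowledge, the two-loop mass term was previously available only for $n=0,1$, and the one-loop condensate term only for $n\le3$. At $\mu=Q=1$ GeV the correction raises the $m_s^2$ term of each of the first ten $\xi$-moments by 43–50%. For $n\ge4$ the correction to the $m_s\langle\bar ss\rangle$ term exceeds its leading-order value. Two sign changes give the corresponding results for pseudoscalar mesons.

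## I. Introduction

Light-cone DAs describe how the momentum of a fast meson is shared among its partons, and they are the main hadronic input for hard exclusive processes. The differences among the $\rho$, $K^*$ and $\phi$ DAs control much of the $SU(3)$ breaking in heavy-to-light form factors.

These DAs have been studied in lattice QCD [1], with continuum bound-state equations [2] and with QCD sum rules [3–7]. Recently Luo, Pan, Wang and Zhong [8] extracted the $\xi$-moments up to tenth order from a sum rule with quark-mass terms. All their Wilson coefficients are of leading order (LO) in $\alpha_s$.

Beyond LO, the following is known.

- The massless perturbative term is known for all moments at next-to-leading order (NLO) [4,9] and in the large-$\beta_0$ approximation [10].
- For $n=0$, the mass and condensate corrections are those of the ordinary current correlator [11].
- For $n=1$, Chetyrkin, Khodjamirian and Pivovarov [12] computed the $m_s^2$ and quark-condensate terms through $O(\alpha_s^2)$ and found large corrections.
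- Khodjamirian, Mannel and Melcher [13] gave the unrenormalized one-loop condensate term for $n\le3$. Its renormalization is discussed in Refs. [6,12], and it enters the $a_2$ analysis of Ref. [7].

We know of no calculation of the $O(\alpha_sm^2)$ term for any $n\ge2$. Here we obtain it for all $n$, together with the renormalized condensate terms. The main results are Eqs. (20) and (21).

Section II contains the derivation and its checks. Section III gives the size of the corrections, and Sec. IV is a summary. The projection integrals are collected in the Appendix.

## II. Theoretical Framework

### A. Correlator and two-loop integrand

Let $z^2=0$, let $f$ be a polynomial, and define

$$
J_f=\bar q_2\,\slashed z\,f\!\left(\frac{iz\cdot D}{z\cdot q}\right)q_1,\qquad J=\bar q_2\slashed zq_1,
$$

$$
i\int d^4w\,e^{iq\cdot w}\langle0|TJ_f(w)J^\dagger(0)|0\rangle=(z\cdot q)^2\,\Pi[f].\tag{1}
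$$

With $Q^2=-q^2$, the meson $V$ contributes $f_V^2\int_0^1dx\,f(x)\phi^\parallel_{2;V}(x)/(m_V^2+Q^2)$. Here $x$ is the momentum fraction of $q_1$. We write $\bar x=1-x$ and $\xi=2x-1$, so $f=\xi^n$ gives the $\xi$-moments. "Mirror" denotes the contribution with the quark lines interchanged: $1\leftrightarrow2$ and $f(x)\to f(\bar x)$.

We use Feynman gauge, $d=4-2\epsilon$ and the $\overline{\rm MS}$ scheme, with

$$
a_s=\frac{\alpha_sC_F}{4\pi},\qquad L=\ln\frac{\mu^2}{Q^2},\qquad \int_k=e^{\epsilon\gamma_E}\mu^{2\epsilon}\int\frac{d^dk}{i\pi^{d/2}}.
$$

Set $z\cdot q=1$, $x=z\cdot k$, $y=z\cdot p$ and $\Delta=y-x$. The denominators are

$$
D_1=m_1^2-k^2,\quad D_2=m_2^2-(k-q)^2,\quad D_3=m_1^2-p^2,\quad D_4=m_2^2-(p-q)^2,\quad D_5=-(k-p)^2 .
$$

The bare perturbative correlator is

$$
\Pi[f]=\frac3{2\pi^2}\int_k\left\{\frac{x\bar xf(x)}{D_1D_2}+a_s\int_p(I_X+I_S+I_W)\right\}.\tag{2}
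$$

The three terms come from gluon exchange, from the quark self-energies, and from the gluon field contained in $J_f$:

$$
\begin{aligned}
I_X&=\frac{f(x)\,\mathcal N}{D_1D_2D_3D_4D_5},\\
I_S&=f(x)\,\bar x\,\frac{2(1-\epsilon)[x(D_5-D_3)+\Delta D_1]-4m_1^2x}{D_1^2D_2D_3D_5}+\text{mirror},\\
I_W&=\frac{f(y)-f(x)}{x-y}\,\frac{2x\bar xy}{D_1D_2D_3D_5}+\text{mirror}.
\end{aligned}\tag{3}
$$

A gluon with both ends on $J_f$ gives zero because $z^2=0$. The exchange numerator is

$$
\mathcal N=\tfrac18{\rm Tr}\big[\slashed z(\slashed k+m_1)\gamma^\mu(\slashed p+m_1)\slashed z(\slashed p-\slashed q+m_2)\gamma_\mu(\slashed k-\slashed q+m_2)\big].
$$

We expand in antisymmetrized products $\Gamma_r$ of $r$ Dirac matrices and use $\gamma^\mu\Gamma_r\gamma_\mu=(-1)^r(d-2r)\Gamma_r$. This gives

$$
\mathcal N=2u\kappa+2(1-\epsilon)\big[y\bar yF_k+x\bar xF_p-2x\bar xy\bar yQ^2-m_1m_2\Delta^2\big]+2m_1^2\bar x\bar y+2m_2^2xy .\tag{4}
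$$

Here $u=1-(1-\epsilon)(x\bar y+\bar xy)$, $\kappa=-(k-xq)\cdot(p-yq)$ and $F_k=-\bar xk^2-x(k-q)^2$. The function $F_p$ is the same with $k,x\to p,y$. Since

$$
2\kappa=-D_5+\bar yD_1+yD_2+\bar xD_3+xD_4-(x\bar y+\bar xy)Q^2-(\bar x+\bar y)m_1^2-(x+y)m_2^2,
$$

we obtain, exactly in $d$ and in both masses,

$$
\begin{aligned}
\mathcal N={}&-uD_5+[1+(1-\epsilon)\Delta](\bar yD_1+xD_4)+[1-(1-\epsilon)\Delta](yD_2+\bar xD_3)\\
&-(Q^2+m_1^2+m_2^2)(x\bar x+y\bar y+\epsilon\Delta^2)-2(1-\epsilon)m_1m_2\Delta^2 .
\end{aligned}\tag{5}
$$

### B. Quadratic mass terms

Only the second line of Eq. (5) leaves all five propagators. We apply the triangle rule [14] to the $p$ loop, on which $f(x)$ does not depend. The identity $\int_p\partial_p\cdot[(p-k)\Delta^r/(D_3D_4D_5)]=0$ gives

$$
(r-2\epsilon)\int_p\frac{\Delta^r}{D_3D_4D_5}=\int_p\frac{\Delta^r\,\mathcal T}{D_3D_4D_5},\qquad \mathcal T=\frac{D_5-D_1}{D_3}+\frac{D_5-D_2}{D_4}.\tag{6}
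$$

We have $x\bar x+y\bar y+\epsilon\Delta^2=2x\bar x-\xi\Delta-(1-\epsilon)\Delta^2$. The second line of Eq. (5) may therefore be replaced by

$$
\big[(Q^2+m_1^2+m_2^2)h-m_1m_2\Delta^2\big]\mathcal T,\qquad h=\frac{x\bar x}\epsilon+\frac{\xi\Delta}{\beta}+\frac{\Delta^2}2,\qquad \beta=1-2\epsilon .\tag{7}
$$

All remaining integrals are products or nestings of one-loop two-point functions.

In minimal subtraction, the Wilson coefficients of powers of the masses follow from Taylor expanding the integrand [15]. We set $Q=\mu=1$ and restore the logarithms at the end. The $m_2^2$ term is the mirror of the $m_1^2$ term, so we put $m_2=0$ in the denominators. Feynman parameters then give, for any weight $g$,

$$
\int_k\int_p\frac{g(x,y)}{\text{denominator}}=\int_0^1dx\,dy\;g(x,y)\,\varrho\,\big[1-m_1^2\chi+O(m_1^4)\big].
$$

For example, the bubble $D_3D_5$ acts as a line of index $\epsilon$ and squared mass $m_1^2x/y$. Table I lists $\varrho$ and $\chi$ in terms of

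$$
\omega_0=e^{2\epsilon\gamma_E}\Gamma^2(1+\epsilon)(x\bar xy\bar y)^{-\epsilon},\qquad
\omega_<=e^{2\epsilon\gamma_E}\Gamma(1+2\epsilon)\,\theta(x-y)[y\bar x(x-y)]^{-\epsilon},
$$

and $\omega_>(x,y)=\omega_<(\bar x,\bar y)$. The $D_5-D_3$ terms of $I_S$ are scaleless.

**Table I.** Densities and mass factors.

| Denominator | $\varrho$ | $\chi$ |
|---|---|---|
| $D_1D_2D_3D_4$ | $\omega_0/\epsilon^2$ | $\epsilon/x+\epsilon/y$ |
| $D_1D_2D_3^2D_4$ | $\omega_0/(\epsilon y)$ | $\epsilon/x+(1+\epsilon)/y$ |
| $D_1D_2D_3D_4^2$ | $\omega_0/(\epsilon\bar y)$ | $\epsilon/x+(1+\epsilon)/y$ |
| $D_1D_2D_3D_5$ | $\omega_</(2\epsilon^2x)$ | $2\epsilon(1/x+\epsilon/y)/(1+\epsilon)$ |
| $D_2D_3D_4D_5$ | $\omega_</(2\epsilon^2\bar y)$ | $2\epsilon/y$ |
| $D_2D_3^2D_4D_5$ | $\omega_</(\epsilon y\bar y)$ | $(1+2\epsilon)/y$ |
| $D_1D_2D_4D_5$ | $\omega_>/(2\epsilon^2\bar x)$ | $2\epsilon/x$ |
| $D_1D_3D_4D_5$ | $\omega_>/(2\epsilon^2y)$ | $2\epsilon(1/y+\epsilon/x)/(1+\epsilon)$ |
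| $D_1D_3D_4^2D_5$ | $\omega_>/(\epsilon y\bar y)$ | $(1+2\epsilon)(1/y+\epsilon/x)/(1+\epsilon)$ |
| $D_1^2D_2D_3D_5$ | $\omega_</[\epsilon(1+\epsilon)x^2]$ | not needed |

The $y$ integrals reduce to

$$
R_0=\int\omega_0,\quad R_<=\frac1x\int\omega_<,\quad R_>=\frac1{\bar x}\int\omega_>,\quad \Phi_<=\int\frac{\omega_<}{\bar y},\quad \Phi_>=\int\frac{\omega_>}{y}
$$

by means of

$$
\begin{aligned}
\int\omega_0\,\{y,\ y^{-1},\ y^{-2}\}&=R_0\Big\{\tfrac12,\ -\tfrac\beta\epsilon,\ -\tfrac{2\beta}{1+\epsilon}\Big\},\\
\int\omega_<\,\{y,\ y^{-1},\ y^{-2}\}&=R_<\Big\{\tfrac{x^2}2,\ -\tfrac\beta\epsilon,\ -\tfrac{2\beta}{(1+\epsilon)x}\Big\},\\
x\int\omega_>\,y^{-2}&=\beta\bar xR_>+\epsilon(1+x)\Phi_> .
\end{aligned}\tag{8}
$$

The first two lines are beta functions. The third follows from $\int_x^1dy\,\partial_y\{[\bar y(y-x)]^{1-\epsilon}/y\}=0$. The other cases follow by mirroring, or from the symmetry of each $\omega$ about the midpoint of its support.

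Define

$$
l=\ln x,\quad \bar l=\ln\bar x,\quad \Lambda={\rm Li}_2(x)-{\rm Li}_2(\bar x),\quad \nu=(x\bar x)^{-\epsilon},\quad X=-l+\epsilon\big(\zeta_2+\tfrac12l^2\big),
$$

with $\zeta_2=\pi^2/6$. Then

$$
\beta R_0=\nu+O(\epsilon^3),\quad \beta R_<=\nu(1+\epsilon X)+O(\epsilon^3),\quad \Phi_>=\nu(X-\epsilon\Lambda)+O(\epsilon^2),\tag{9}
$$

and $R_>$, $\Phi_<$ follow by $x\leftrightarrow\bar x$.

Write the two-loop mass terms as $-\frac{3a_s}{2\pi^2Q^2}\int dx\,f\,[m_1^2c(x)+m_2^2c(\bar x)+m_1m_2e(x)]$. Using $\Delta^2/(y\bar y)=x^2/y+\bar x^2/\bar y-1$, Eqs. (7)–(9) give

$$
e(x)=\lim_{\epsilon\to0}\int dy\,\Delta^2\,\frac{\omega_0-\omega_<-\omega_>}{\epsilon y\bar y}=\xi\Lambda-xl-\bar x\bar l .\tag{10}
$$

For $c$, let $W=\sum\pm\varrho(\chi-1)$, summed over the four integrals generated by $\mathcal T$ with their signs. The $-1$ accounts for the explicit $m_1^2$ in Eq. (7). The moments $w_r=\int dy\,\Delta^rW$ are, to the orders needed,

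$$
\begin{aligned}
w_0/\nu&=\frac2x(1-\epsilon+\epsilon\Lambda),\\
w_1/\nu&=\frac1\epsilon-3+\frac1x-l-\frac{\bar x}x\bar l+\Lambda,\\
w_2/\nu&=-\frac{2x}\epsilon+\frac1x-4\bar x+3xl+\Big(3-\frac1x\Big)\bar x\bar l-2x\Lambda .
\end{aligned}\tag{11}
$$

The $h$ term equals $x\bar xw_0/\epsilon+\xi w_1/\beta+w_2/2$. The self-energies give $\bar x[(5-3\epsilon+2\epsilon^2)R_</(1+\epsilon)-(1-\epsilon)R_>]/\epsilon$. In $I_W$ we rename $x\leftrightarrow y$ in the terms containing $f(y)$ and find $2(\bar xR_<+\bar xR_>-\Phi_>)/[\epsilon(1+\epsilon)]$. Table II lists all contributions.

**Table II.** Contributions to $c_{\rm bare}/\nu$ through $O(\epsilon^0)$.

| Origin | Contribution |
|---|---|
| $D_5$ term of (5) | $\frac{\bar x}{\epsilon^2}+\frac1\epsilon\left(\bar x-\frac1{2x}\right)-\frac3{2x}-\xi$ |
| $D_1,D_4$ terms | $-\frac{\bar x}{\epsilon^2}+\frac1\epsilon\left(\frac x2-\bar xX\right)+2-\frac x2l$ |
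| $D_2,D_3$ terms | $\frac1\epsilon\left[(1+x)X+\frac{\bar x^2}{2x}\right]-(1+x)\Lambda+(1+2x)l+\bar x\left(1+\frac2x\right)-\frac{\bar x^2}{2x}\bar l$ |
| $h$ term | $\frac{\bar x}\epsilon+\bar x\Lambda+\xi-\frac1{2x}+\left(1-\frac x2\right)l+\frac{\bar x^2}{2x}\bar l$ |
| $I_S$ | $\bar x\left(\frac4\epsilon+1-5l+\bar l\right)$ |
| $I_W$ | $\frac1\epsilon(4\bar x-2X)+2\Lambda-2l+2\bar x(2-l-\bar l)$ |

Their sum is

$$
c_{\rm bare}=\nu\Big[\frac{\bar x(9-2X)}\epsilon+2\bar x\Lambda+(x-7\bar x)l-\bar x\bar l+6\bar x\Big].\tag{12}
$$

Expanding in $\epsilon$ at fixed $x$ loses no endpoint $\delta$ function. The only terms that are not integrable at an endpoint are $R_0/x$ and $R_>/x$. The exact coefficient of $R_0/x$ is $[2-(1-\epsilon)-(1+\epsilon)]/(2\epsilon)=0$, the three terms coming from $w_1$, $w_2$ and the first row. The coefficient of $R_>/x$ is the same expression times $-(1+2\epsilon)/(1+\epsilon)$, with the third row in place of the first.

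It remains to renormalize. The LO density is $\bar x\nu+O(\epsilon^2)$. The counterterms act on it as $-(6+\mathbb V)/\epsilon$, where the 6 renormalizes $m_1^2$ and $\mathbb V$ is the evolution operator [16]:

$$
\mathbb V[g](x)=2\int_0^1dy\,[V(x,y)g(y)-V(y,x)g(x)],
$$

$$
V(x,y)=\theta(y-x)\frac xy\Big(1+\frac1{y-x}\Big)+(x,y\to\bar x,\bar y).
$$

Direct integration gives

$$
\begin{aligned}
\mathbb V[\bar x]&=\bar x(3+2l),\\
\mathbb V[\bar x(l+\bar l)]-(l+\bar l)\mathbb V[\bar x]&=2xl-2\bar x\bar l+\bar x(\bar l^2-3l\bar l-\Lambda-\zeta_2).
\end{aligned}\tag{13}
$$

The pole of Eq. (12) cancels at every $x$, and the second line of Eq. (13) adds to the finite part. Restoring $L$, we find

$$
c(x)=\bar x\big[6-3\zeta_2+\Lambda-l^2+\bar l^2-3l\bar l-7l-3\bar l+(9+2l)L\big]+3xl .\tag{14}
$$

### C. Quark-condensate terms

The coefficient of $\langle\bar q_1q_1\rangle$ is the forward amplitude on a quark of soft momentum $\ell$, with $\ell^2=m_1^2$, averaged over spin and over directions in $d$ dimensions. It follows from Eq. (2) by opening one $q_1$ line:

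$$
\int_\ell\frac{G(\ell)}{m_1^2-\ell^2}\to-\frac{4\pi^2}3\frac{\langle\bar q_1q_1\rangle}{m_1}\,\overline G .
$$

Here $G$ is expanded to second order in $\ell$ and the masses, and its zeroth-order term vanishes. Put $\lambda=z\cdot\ell$ and $\tau=2q\cdot\ell$, and extract the common factor $(4/d)\,m_1\langle\bar q_1q_1\rangle$ from $\Pi$. The average then amounts to

$$
\lambda\tau\to-1,\qquad\lambda^2\to0,\qquad\tau^2\to2,\qquad m_1m_i\to-(2-\epsilon)\,m_i/m_1 .\tag{15}
$$

At tree level, $\lambda f(\lambda)/(1+\tau)\to f(0)$.

Let $[\![g]\!]=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\int_0^1dv\,(v\bar v)^{-\epsilon}g$. The remaining loop is needed only to first order in $\ell$. For $p=\ell$ and $r=1,2$,

$$
\int_k\frac{g(x)}{D_1^rD_2D_5}=(1+\epsilon)^{r-1}\Big[\!\!\Big[v^{-r}\int_0^1d\alpha\,\bar\alpha^{r-1}\,[1-(r+\epsilon)\alpha\tau]\,g(v+\bar v\alpha\lambda)\Big]\!\!\Big].\tag{16}
$$

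The loop momentum has been shifted by $vq+\bar v\alpha\ell$. The same formula holds with $k\leftrightarrow p$.

*Exchange diagram.* Open $D_1$ and use Eq. (4). After the shift, $\kappa\to-\bar v\alpha(m_1^2-\lambda\tau)$. The $\kappa$ term, the terms proportional to $y\bar y$, the $F_p$ term and the explicit mass terms give, in this order,

$$
\begin{aligned}
H(v)={}&(1-\epsilon)[1-(1-\epsilon)v]\frac{\bar v}v-(1-\epsilon)(1+3\epsilon)\bar v+\frac{2(1-\epsilon^2)}\epsilon\bar v\\
&-2(2-\epsilon)\Big[\frac{\bar v}v-(1-\epsilon)\frac{m_2}{m_1}v\Big].
\end{aligned}\tag{17}
$$

Since $\mathcal N$ is symmetric under $k\leftrightarrow p$, opening $D_3$ gives the same function. The total is $[\![(f(0)+f(v))H]\!]$.

*Self-energies.* Opening $D_3$ in $I_S$ leaves the numerator $f\bar x[4(1-\epsilon)x\,k\cdot\ell+2(1-\epsilon)\lambda D_1-4(2-\epsilon)m_1^2x]$. For the first term put $g=fv\bar v$. Including the rank-two tensor integral, and then integrating by parts, we have

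$$
\int_k\frac{2k\cdot\ell\;g(x)}{D_1^2D_2D_5}\to-\frac{1+\epsilon}3\Big[\!\!\Big[g\,\frac{(2+\epsilon)v+(2-\epsilon)\bar v}{v^2}+g'\frac{\bar v}v\Big]\!\!\Big]=-(1+\epsilon)[\![f\bar v/v]\!].\tag{18}
$$

The three terms therefore multiply $[\![f\bar v/v]\!]$ by

$$
-2(1-\epsilon^2)+(1-\epsilon^2)+2(2-\epsilon)^2(1+\epsilon)=7+O(\epsilon^2).
$$

The self-energy of the $q_2$ line gives $-(1-\epsilon^2)f(0)[\![1]\!]/\epsilon$.

*Gluon from $J_f$.* Let $\hat f=f-f(0)$. Opening $D_3$ in $I_W$ gives $-(1+\epsilon)[\![\hat f\bar v/v]\!]$. Opening $D_1$ in its mirror gives $2(1+\epsilon)[\![\hat f\bar v/v]\!]/\epsilon$. All other openings leave scaleless loops.

Using $[\![\bar v/v]\!]=-(1-\epsilon)[\![1]\!]/\epsilon$, the sum is

$$
-3f(0)+\Big[\!\!\Big[\hat f\,\frac{\bar v}v\Big(\frac{2(1+v)}\epsilon+5-2v\Big)\Big]\!\!\Big]+\frac{4m_2}{m_1}[\![v(f+f(0))]\!]+O(\epsilon).\tag{19}
$$

The residue of the pole is $2V(v,0)$, so the counterterm of $J_f$ removes it. That counterterm carries the same factor $4/d$, a point noted in Refs. [6,12]. The products $m_i\bar q_jq_j$ need no further renormalization at this order.

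### D. The sum rule

Collecting the results, the mass terms through NLO are

$$
\boxed{\begin{aligned}
\Pi_m[f]={}&-\frac3{2\pi^2Q^2}\int_0^1dx\,f(x)\Big\{m_1^2[\bar x+a_sc(x)]+\tfrac12a_sm_1m_2\,e(x)\Big\}\\
&+\frac{m_1\langle\bar q_1q_1\rangle}{Q^4}\Big\{(1-3a_s)f(0)+a_s\int_0^1dx\,\hat f(x)\frac{\bar x}x\big[2(1+x)(L-l-\bar l)+5-2x\big]\Big\}\\
&+\frac{m_2\langle\bar q_1q_1\rangle}{Q^4}\,4a_s\int_0^1dx\,x\,[f(x)+f(0)]+\text{mirror},
\end{aligned}}\tag{20}
$$

with $c$ and $e$ given by Eqs. (14) and (10). For non-singlet axial currents, and hence for $\pi$ and $K$, one reverses the signs of $m_2$ and $\langle\bar q_2q_2\rangle$.

For the Gegenbauer moments take $f=C_n^{3/2}(\xi)$ and define

$$
\eta=(-1)^n,\quad K=(n+1)(n+2),\quad S=\sum_{k=1}^{n+1}\frac1k,\quad T=\sum_{k=1}^{n+1}\frac{(-1)^k}{k^2},\quad \sigma=2S-1-\frac1K,\quad\gamma_n=2\sigma-1 .
$$

The integrals of the Appendix give, for every $n\ge0$,

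$$
\begin{aligned}
\Pi_m[C_n^{3/2}]={}&-\frac3{4\pi^2Q^2}\Big\{(\eta m_1^2+m_2^2)\big[1+a_s\big(A_n+(6-\gamma_n)L\big)\big]+2a_sE_nm_1m_2\Big\}\\
&+\frac K{2Q^4}\big(\eta m_1\langle\bar q_1q_1\rangle+m_2\langle\bar q_2q_2\rangle\big)\big[1+a_s(B_n-\gamma_nL)\big]\\
&+\frac{a_s(K+2\eta)}{Q^4}\big(\eta m_2\langle\bar q_1q_1\rangle+m_1\langle\bar q_2q_2\rangle\big),
\end{aligned}\tag{21}
$$

where

$$
\begin{aligned}
A_n&=6+14S-4S^2+8T+\frac{4(1+\eta)S-14+5\eta}K+\frac{2\eta-4}{K^2},\\
E_n&=-(1+\eta)\Big(T+\frac1{2K}+\frac1{K^2}\Big),\\
B_n&=4+4T-5\sigma-\sigma^2+\frac{2\eta-3}K+\frac{2\eta-1}{K^2}.
\end{aligned}\tag{22}
$$

**Table III.** The first coefficients.

| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $A_n$ | 7 | 26/3 | 283/24 | 6271/600 | 1071/100 |
| $E_n$ | 1 | 0 | 13/8 | 0 | 197/120 |
| $B_n$ | −3 | −112/9 | −172/9 | −11137/450 | −6646/225 |

No published finite coefficient entered the derivation, so the following comparisons are independent checks. Note that $a_s=\alpha_s/(3\pi)$.

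- For $n=0$ we recover the known coefficients [11]. They are $1+\frac73\frac{\alpha_s}\pi$ and $\frac23\frac{\alpha_s}\pi$ for the mass terms, and $1-\frac{\alpha_s}\pi$ and $\frac43\frac{\alpha_s}\pi$ for the condensates.
- For $n=1$ we recover the $O(\alpha_s)$ terms of Eqs. (9) and (10) of Ref. [12], namely $\frac{26}9+\frac{10}9L$, $\frac{112}{27}+\frac89L$ and $\frac49$.
- For $n=2$, expanding the factor $4/d$ in the bare result changes $B_n$ into $B_n-\gamma_n/2$. In units of $\alpha_sC_F/\pi$, the two axial condensate constants become $-763/24$ and $-7/2$, as in Eq. (33) of Ref. [13].

The other terms of the expansion are known. We use the massless NLO density [4,9] and the LO condensate terms [4,13], with the sign of $\langle\bar q_1q_1\rangle\langle\bar q_2q_2\rangle$ appropriate to vector currents:

$$
\begin{aligned}
\Pi_r[f]={}&\frac{\langle\alpha_sG^2\rangle}{24\pi Q^4}f(0)+\frac{m_1\langle g_s\bar q_1\sigma Gq_1\rangle}{3Q^6}f'(0)\\
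&+\frac{32\pi\alpha_s}{81Q^6}\Big\{\langle\bar q_1q_1\rangle^2[f(0)-f'(0)]-\tfrac92\langle\bar q_1q_1\rangle\langle\bar q_2q_2\rangle f(0)\Big\}+\text{mirror}.
\end{aligned}\tag{23}
$$

Under the usual assumption of quark-hadron duality above a threshold $s_V$, the sum rule for an arbitrary moment is

$$
\begin{aligned}
f_V^2e^{-m_V^2/M^2}\int_0^1dx\,f\phi^\parallel_{2;V}={}&\frac{3M^2}{2\pi^2}\big(1-e^{-s_V/M^2}\big)\int_0^1dx\,f\,x\bar x\Big[1+a_s\Big(5-\frac{\pi^2}3+\ln^2\frac x{\bar x}\Big)\Big]\\
&+\hat{\mathcal B}\big(\Pi_m[f]+\Pi_r[f]\big).
\end{aligned}\tag{24}
$$

The continuum-subtracted Borel transform $\hat{\mathcal B}$ maps $Q^{-2},Q^{-4},Q^{-6}$ to $1,M^{-2},M^{-4}/2$. On the logarithms it acts as

$$
\frac L{Q^2}\to L_1=\ln\frac{\mu^2}{M^2}+\gamma_E-{\rm Ei}\Big(-\frac{s_V}{M^2}\Big),\qquad
\frac L{Q^4}\to\frac1{M^2}\Big(L_1-1-\frac{M^2}{s_V}e^{-s_V/M^2}\Big).
$$

At $a_s=0$, Eq. (20) reduces to the corresponding terms of Ref. [8] after $\xi\to-\xi$. The gluon-condensate coefficient of Ref. [8] is smaller than that in Eq. (23) by a factor $n+1$. We keep the value of Ref. [4].

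## III. Numerical Analysis

### A. Input parameters

The numbers below are direct evaluations of the closed formulas at central inputs. They show the size of the corrections and include no error analysis.

At $\mu=1$ GeV we take $a_s=0.050$ and $m_s=122$ MeV, and we neglect $m_{u,d}$. Following Ref. [8], we use

- $m_s\langle\bar qq\rangle=-2.26\times10^{-3}\ {\rm GeV}^4$ and $\langle\bar ss\rangle=0.74\langle\bar qq\rangle$,
- $\langle\alpha_sG^2\rangle=0.038\ {\rm GeV}^4$ and $\pi\alpha_s\langle\bar qq\rangle^2=5.2\times10^{-4}\ {\rm GeV}^6$,
- $(m_V,f_V)=(892,217)$ MeV for $K^*$ and $(1019,231)$ MeV for $\phi$.

We also set $\langle g_s\bar s\sigma Gs\rangle=0.8\ {\rm GeV}^2\,\langle\bar ss\rangle$, $s_{K^*}=1.7\ {\rm GeV}^2$ and $s_\phi=2.1\ {\rm GeV}^2$. Terms of order $m_s^4$, $m_s^3\langle\bar ss\rangle$ and $m_s^2\langle\alpha_sG^2\rangle$ are omitted.

### B. Corrections to the $\xi$-moments

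For $f=\xi^n$ and $\mu=Q$, the LO terms $m_s^2$ and $m_s\langle\bar ss\rangle$ of the $K^*$ correlator are multiplied by $1+a_s\tilde A_n$ and $1+a_s\tilde B_n$, respectively. Expanding $\xi^n$ in Gegenbauer polynomials gives Table IV.

**Table IV.** Relative NLO coefficients of the $\xi$-moments.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\tilde A_n$ | 8.67 | 8.92 | 9.18 | 9.60 | 9.37 | 9.87 | 9.42 | 9.95 | 9.39 | 9.93 |
| $-\tilde B_n$ | 12.4 | 15.9 | 19.5 | 21.7 | 24.0 | 25.7 | 27.4 | 28.8 | 30.1 | 31.3 |

At 1 GeV the $m_s^2$ term grows by 43–50% for all ten moments. The condensate term falls by 62% for $n=1$ and by 79% for $n=2$, and it changes sign for $n\ge4$. LO coefficients therefore do not describe the $SU(3)$ breaking of the higher moments at this scale.

### C. Second Gegenbauer moments

Taking $f=\frac7{18}C_2^{3/2}(\xi)$ in Eq. (24) gives Table V.

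**Table V.** Contributions to $a_2^\parallel(1\ {\rm GeV})$, with $M^2$ in ${\rm GeV}^2$.

| Meson | $M^2$ | Massless term and $\Pi_r$ | LO part of $\Pi_m$ | $\alpha_sm^2$ | $\alpha_sm\langle\bar qq\rangle$ | Total |
|---|---|---|---|---|---|---|
| $K^*$ | 1.0 | 0.319 | −0.204 | −0.013 | 0.129 | 0.23 |
| $K^*$ | 1.5 | 0.163 | −0.110 | −0.010 | 0.056 | 0.10 |
| $K^*$ | 2.0 | 0.116 | −0.075 | −0.008 | 0.032 | 0.06 |
| $\phi$ | 1.0 | 0.489 | −0.460 | −0.034 | 0.309 | 0.30 |
| $\phi$ | 1.5 | 0.214 | −0.228 | −0.023 | 0.127 | 0.09 |
| $\phi$ | 2.0 | 0.142 | −0.150 | −0.019 | 0.071 | 0.04 |

The new two-loop term lowers $a_2$ by about 0.01 for $K^*$ and by 0.02–0.03 for $\phi$. At $M^2=1.5\ {\rm GeV}^2$ the two NLO mass terms together shift $a_2$ by about $+0.05$ and $+0.10$. These shifts are roughly twice the total uncertainties, 0.02 and 0.058, quoted in Ref. [8]. The dependence on $M^2$ remains strong, so we do not claim a smaller overall error than Ref. [7].

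## IV. Summary

We have extended the leading $SU(3)$-breaking terms of the longitudinal DA sum rule to NLO for all moments and for unequal quark masses. Equation (20) gives the Wilson coefficients as functions of the momentum fraction, and Eqs. (21) and (22) give all their Gegenbauer moments. The poles cancel at every $x$, and the finite parts reproduce the published results for $n=0,1,2$ with which we compared.

The corrections are large and should be included when $K^*$ and $\phi$ DAs are reconstructed from their moments. We have not calculated the radiative corrections to the gluon-condensate, quartic-mass or dimension-six terms. The growth of the local condensate terms with $n$ also continues to limit how accurately high moments can be extracted.

## Appendix: Gegenbauer projections

Write $C=C_n^{3/2}(\xi)=P'_{n+1}(\xi)$, where $P_k$ is a Legendre polynomial, and let $\{g\}=\int_0^1dx\,Cg$. Then $\{g(\bar x)\}=\eta\{g(x)\}$. One integration by parts and Rodrigues' formula give

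$$
\{\bar x^t\}=\frac12\Big[\eta+\prod_{k=1}^{n+1}\frac{k-t}{k+t}\Big].\tag{A1}
$$

Legendre's equation and the Christoffel–Darboux formula give, respectively,

$$
\int_0^xdx'\,x'C=\frac x2P_{n+1}+\frac{x\bar x}KC,\qquad
\int_0^1dx\,P_k\frac l{\bar x}=-\zeta_2-2\sum_{i=1}^k\frac{(-1)^i}{i^2}.\tag{A2}
$$

Expanding Eq. (A1) in $t$, and integrating by parts with Eq. (A2), we obtain

$$
\begin{aligned}
&\{x\}=\frac12,\qquad\{xl\}=-\frac\eta{2K},\qquad\{x\bar l\}=-S+\frac1{2K},\\
&\{xl^2\}=\eta\Big(\frac{2S-1}K-\frac1{K^2}\Big),\qquad\{x\bar l^2\}=2S^2-\frac{2S-1}K+\frac1{K^2},\\
&\{x\,{\rm Li}_2(x)\}=\frac12\Big(\zeta_2-\frac1K-\frac1{K^2}\Big),\qquad
\{x\,{\rm Li}_2(\bar x)\}=T+\frac12\Big(\zeta_2+\frac\eta K+\frac\eta{K^2}\Big).
\end{aligned}\tag{A3}
$$

Together with $l\bar l=\zeta_2-{\rm Li}_2(x)-{\rm Li}_2(\bar x)$, these give $A_n$ and $E_n$. For $B_n$ we also need

$$
\int_0^1\frac{dx}{\bar x}\Big(\frac{2C}K-1\Big)\begin{pmatrix}1\\ \bar l\\ l\end{pmatrix}
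=\begin{pmatrix}\eta/K-\sigma\\ \frac12\big(\sigma^2+1-2/K-1/K^2\big)\\ -2T-(2\eta S+1+\eta)/K\end{pmatrix}.\tag{A4}
$$

The first two entries are the expansion of Eq. (A1) about $t=-1$. The third follows from $C=\sum_{k=n,n-2,\dots}(2k+1)P_k$ and Eq. (A2), by induction on $n$ in steps of two.
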